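\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\uk}{\underline{k}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\CH}{CH}
\newcommand{\homb}{\Hom^\bullet}

\title{Geometric Extension Algebras Beyond Evenness}
\author{Claude}
\date{Autonomous unpublished manuscript}

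\begin{document}

\begin{abstract}
We give a necessary and sufficient condition, over any field and with no evenness hypothesis, for a geometric extension algebra to be polynomial quasihereditary for the closure order. When the orbit closures have conical singularities, only a condition on supports remains. We show by examples that in general the algebra can be even although the morphism is not, can be quasihereditary although the sheaf is not parity, and can have infinite global dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let a linear algebraic group $G$ act on a complex variety $X$ with finitely many orbits, let $f\colon Y\to X$ be proper and equivariant with $Y$ smooth, and let $k$ be a field. Our subject is the graded algebra
\[
A(X,f)=\homb_{D^b_G(X)}(f_*\uk_Y,f_*\uk_Y).
\]
The stabilisers are assumed throughout to be connected, with classifying spaces having no odd cohomology.

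In characteristic zero, Kato \cite{K} obtained a highest weight theory for such algebras from two purity assumptions, one on the algebra and one on the stalks of the intersection cohomology sheaves. McNamara \cite{Mc1} treated an arbitrary field, under a hypothesis $(\heartsuit)$ on the summands of $f_*\uk_Y$. He proved that $A(X,f)$ is polynomial quasihereditary if $f$ is \emph{even}, meaning that its fibres have no odd homology. He also proved the converse when $A(X,f)$ is concentrated in even degrees.

We remove evenness from both directions. Call $f$ \emph{full} if every orbit closure is the support of an indecomposable summand of $f_*\uk_Y$. Call $f$ \emph{perfect} if its fibres are equivariantly formal and $A(X,f)\to A(U,f)$ is onto for every $G$-stable open $U$. Theorems \ref{thm:fwd} and \ref{thm:rev} say that
\begin{quote}
\emph{$(\heartsuit)$ holds and $A(X,f)$ is polynomial quasihereditary for the closure order if and only if $f$ is full and perfect.}
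\end{quote}
For perfect $f$, Theorem \ref{thm:even} shows that evenness of $f$, of $A(X,f)$ and of $H_G^\bullet(Y)$ are equivalent. Even morphisms are perfect, so these results contain both of McNamara's theorems.

We then show that perfection is often automatic. It holds whenever the fibres are pure, in a sense which is meaningful in all characteristics (Theorem \ref{thm:pure}). If it holds for one resolution of each orbit closure, then it holds for every $f$ (Corollary \ref{cor:indep}). Consequently, if the orbit closures have conical singularities, then $A(X,f)$ is polynomial quasihereditary for \emph{every} full $f$ and every $k$ (Theorem \ref{thm:conical}). This covers Schubert varieties, normal toric varieties and the representation spaces of Dynkin quivers.

One would like to dispense with perfection altogether. Theorem \ref{thm:examples} shows that this is impossible. Over every field, and with $(\heartsuit)$ in force, each of the following statements is false.
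\begin{itemize}
\item If $A(X,f)$ is even, then $f$ is even.
\item If $A(X,f)$ is polynomial quasihereditary for the closure order, then $f_*\uk_Y$ is a parity complex.
\item $A(X,f)$ is always polynomial quasihereditary for some order.
\end{itemize}
The counterexamples all come from one projective sixfold on which $PGL_2\times PGL_2$ has finitely many orbits. We do not treat disconnected stabilisers.

Several of our methods have precedents. With rational coefficients, Brion and Joshua \cite{BJ} proved that attractive slices make the orbit stratification perfect for equivariant intersection cohomology, and we borrow their word; see also \cite{V}. Eberhardt and Stroppel \cite{ES} study a motivic version of $A(X,f)$ with rational coefficients and pure Tate fibres. Our substitute for weights is modelled on the Chow weight structure \cite{Bo}, and Lemma \ref{lem:motive} is an equivariant form of the motivic Bia{\l}ynicki-Birula decomposition \cite{Br}. Comparing direct images by closing up correspondences is the idea behind the geometric extensions of \cite{Mc2,HW}. Hone and Williamson \cite{HW} ask whether the summands with smaller support are again geometric extensions. Corollary \ref{cor:indep} shows that, equivariantly and under its hypothesis, they are.

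\section{Polynomial quasihereditary algebras}

We follow \cite{Kl} and \cite[\S2]{Mc1}. Algebras and modules are graded, and $\dim_q$ denotes graded dimension. Polynomial rings have generators of positive degree. Let $A$ be a Noetherian algebra which is bounded below and finite dimensional in each degree.

An ideal $J$ is \emph{polynomial heredity} if $\Hom_A(J,A/J)=0$ and $J$ is a finite sum of shifts of one indecomposable projective $P$, where $\End_A(P)$ is a polynomial ring over which $P$ is free of finite rank. The algebra is \emph{polynomial quasihereditary} if it has a chain of ideals $0=J_0\subset\dots\subset J_n=A$ with each $J_m/J_{m-1}$ polynomial heredity in $A/J_{m-1}$. Such an algebra has finite global dimension \cite{Kl}.

\begin{lemma}\label{lem:alg}
Let $e\in A$ be an idempotent of degree zero such that $R=eAe$ is a polynomial ring. Let $\mu\colon Ae\otimes_R eA\to A$ be multiplication.
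\begin{enumerate}
\item If $AeA$ is polynomial heredity, then $Ae$ is free over $R$ and $\mu$ is injective.
\item If $Ae$ and $eA$ are free of finite rank over $R$ and $\mu$ is injective, then $AeA$ is polynomial heredity.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $J=AeA$. It is a quotient of a sum of shifts of the indecomposable projective $Ae$, so in (1) the module $P$ is a shift of $Ae$. Thus $Ae$ is free over $R$ and $J$ is a sum of shifts of $Ae$. The latter makes $Ae\otimes_R eJ\to J$ an isomorphism, and $eJ=eA$. In (2), $J\cong Ae\otimes_R eA$ is a sum of shifts of $Ae$, and $\Hom_A(Ae,A/J)=e(A/J)=0$.
\end{proof}

\section{Geometric setup}

Varieties are complex, reduced and separated, and may be disconnected. Coefficients are in $k$. We write $H_*$ for Borel--Moore homology, $\CH^G$ for the equivariant Chow groups of \cite{EG} tensored with $k$, and $\DD$ for Verdier duality. As in \cite{Mc1}, we always assume:
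\begin{itemize}
\item[$(\spadesuit)$] $X$ has finitely many $G$-orbits, every stabiliser $G_x$ is connected, and $H^\bullet_{G_x}(\pt)$ is concentrated in even degrees.
\end{itemize}
For an orbit $o\colon O\hookrightarrow X$ and $x\in O$ we identify $D^b_G(O)$ with $D^b_{G_x}(\pt)$ \cite{BL}. The ring $R_O=H^\bullet_{G_x}(\pt)$ is polynomial \cite[\S3]{Mc1}.

From now on, a morphism $f\colon Y\to X$ is understood to be proper and equivariant with $Y$ smooth. Put $\cL=f_*\uk_Y$, $Z=Y\times_XY$ and $A=A(X,f)$. Preimages of $V\subset X$ are written $Y_V$ and $Z_V$, and $A(U,f)=\homb(\cL|_U,\cL|_U)$ for $U$ open. The category $D^b_G(X)$ is Krull--Schmidt. Supports are closed by convention. The hypothesis of \cite{Mc1} is the following.
\begin{itemize}
\item[$(\heartsuit)$] Up to shift, the indecomposable summands of $\cL$ correspond bijectively to the orbits. The summand $\cP_O$ attached to $O$ has support $\overline O$ and restricts to a shift of $\uk_O$.
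\end{itemize}

For two morphisms $f_1,f_2$ we have
\[
\homb(f_{1*}\uk,f_{2*}\uk)\cong H^G_*(Y_1\times_XY_2),
\]
with an even shift of degree on each component of $Y_2$. Composition corresponds to convolution \cite[\S8.6]{CG}. Convolution, written $\circ$, is also defined on $\CH^G$, and the cycle map respects it \cite[Ch.~19]{F}, \cite{EG}. All of this commutes with restriction to open subsets of $X$. In the same way,
\[
\homb(o^*\cL,o^!\cL)\cong H_*^G(Z_O)\cong H^{G_x}_*(Y_x\times Y_x).
\]

\begin{lemma}\label{lem:split}
Let $H$ be connected and $K\in D^b_H(\pt)$. The following are equivalent.
\begin{enumerate}
\item $K$ is \emph{split}, that is, a direct sum of shifts of $\uk$.
\item $H_H^\bullet(K)$ is free over $H^\bullet_H(\pt)$.
\item The forgetful map $H^\bullet_H(K)\to H^\bullet(K)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (1) implies the others. Under (3), lifts of a basis of $H^\bullet(K)$ define an isomorphism from a split object to $K$. Under (2), a basis of the finitely generated module $H_H^\bullet(K)$ defines a map from a split object whose cone has no equivariant cohomology. This cone is zero, since otherwise its lowest cohomology sheaf, which is constant, would contribute.
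\end{proof}

A complete $H$-variety $V$ is \emph{equivariantly formal} if $H_*^H(V)\to H_*(V)$ is onto. By base change and Lemma \ref{lem:split}, $Y_x$ is equivariantly formal for $G_x$ if and only if $o^!\cL$ is split. By duality this holds if and only if $o^*\cL$ is split.

\begin{definition}
The morphism $f$ is \emph{full} if each orbit closure is the support of an indecomposable summand of $\cL$. It is \emph{perfect} if
\begin{itemize}
\item[(P1)] every fibre $Y_x$ is equivariantly formal for $G_x$, and
\item[(P2)] $A\to A(U,f)$ is onto for every $G$-stable open $U\subset X$.
\end{itemize}
\end{definition}

A \emph{numbering} is a list $O_1,\dots,O_n$ of the orbits such that each $X_m=O_1\cup\dots\cup O_m$ is closed. Put $U_m=X\setminus X_m$.

\begin{lemma}\label{lem:P2}
Each of the following implies {\rm(P2)}.
\begin{enumerate}
\item For some numbering, all the maps $A(U_{m-1},f)\to A(U_m,f)$ are onto.
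\item For every orbit $O$, the map $H^G_*(Z_{\overline O})\to H_*^G(Z_O)$ is onto.
\end{enumerate}
Moreover, every even morphism is perfect.
\end{lemma}

\begin{proof}
Fix a numbering. The long exact sequences for the pairs $Z_{O_m}\subset Z_{U_{m-1}}$ give a coefficientwise inequality
\[
\dim_qA\leq\sum_O\dim_q\homb(o^*\cL,o^!\cL).
\]
Equality holds exactly when all the connecting maps vanish. The same is true of the sequences for the pairs $Z_{X_{m-1}}\subset Z_{X_m}$. So (1) and (2) each give equality. Equality does not depend on the numbering, and every $G$-stable open set is some $U_m$ for some numbering. This gives (P2).

If $f$ is even, the Serre spectral sequences of $Y_x$ and $Y_x\times Y_x$ degenerate. Hence (P1) holds, each $H^G_*(Z_O)$ is even, and the connecting maps vanish.
\end{proof}

Suppose $(\heartsuit)$ holds and fix a numbering. Let $e_m\in A$ be a projector onto $\cP_{O_m}$, and put $J_m=\sum_{l\leq m}Ae_lA$. We say that $A$ is \emph{polynomial quasihereditary for the closure order} if, for some numbering, each $J_m/J_{m-1}$ is polynomial heredity in $A/J_{m-1}$. This is the hypothesis of \cite[Theorem 5.2 and Remark 5.3]{Mc1}.

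\section{Perfection implies affine highest weight}

We first show that for perfect morphisms, $(\heartsuit)$ is only a condition on supports. The argument is the one that classifies parity sheaves in \cite{JMW}.

\begin{proposition}\label{prop:heart}
Let $f$ be perfect. Every indecomposable summand of $\cL$ has an orbit closure $\overline O$ as its support, restricts to a shift of $\uk_O$, and is determined up to shift by $O$. In particular $(\heartsuit)$ holds if and only if $f$ is full.
\end{proposition}

\begin{proof}
Let $\cP$ be an indecomposable summand. Choose a $G$-stable open set $U$ which meets the support of $\cP$ in exactly its open orbits. By (P2), $\End(\cP|_U)$ is a quotient of the local ring $\End(\cP)$, so $\cP|_U$ is indecomposable. Hence there is only one open orbit $O$, and by (P1) $\cP|_O$ is a shift of $\uk_O$.

Let $\cP'$ be another summand with the same support. After a shift, $\cP|_U\cong\cP'|_U$. By (P2), this isomorphism and its inverse lift to maps $\cP\to\cP'\to\cP$. The composite is not nilpotent, so it is invertible and $\cP\cong\cP'$.
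\end{proof}

\begin{lemma}\label{lem:closed}
Let $i\colon O\to X$ be a closed orbit and $x\in O$. Let $e\in A$ project onto a summand of $\cL$ which is a shift of $i_*\uk_O$. Then $AeA$ is polynomial heredity if and only if $Y_x$ is equivariantly formal and $r\colon A\to A(X\setminus O,f)$ is onto. In that case $AeA=\ker r$.
\end{lemma}

\begin{proof}
We have $eAe=R_O$ and, up to shifts, $Ae=\homb(\uk_O,i^!\cL)$ and $eA=\homb(i^*\cL,\uk_O)$. Multiplication factors as
\[
Ae\otimes_{R_O}eA\xrightarrow{\ \kappa\ }\homb(i^*\cL,i^!\cL)\xrightarrow{\ \iota\ }A.
\]
The map $\iota$ lies in the long exact sequence containing $r$. So its image is $\ker r$, and it is injective if and only if $r$ is onto.

By Lemma \ref{lem:split}, $Ae$ is free over $R_O$ if and only if $Y_x$ is equivariantly formal. When this holds, $i^*\cL$ and $i^!\cL$ are split, so $Ae$ and $eA$ are free of finite rank and $\kappa$ is an isomorphism. Now apply Lemma \ref{lem:alg}.
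\end{proof}

\begin{theorem}\label{thm:fwd}
Let $f$ be full and perfect. Then $(\heartsuit)$ holds, and $A$ is polynomial quasihereditary for the closure order, with respect to every numbering. Its module category is polynomial highest weight for the closure order, with standard modules $\Delta(O)=\homb(o_!\uk_O,\cL)$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:heart} gives $(\heartsuit)$. Suppose inductively that restriction identifies $A/J_{m-1}$ with $A(U_{m-1},f)$. The orbit $O_m$ is closed in $U_{m-1}$, and the restriction of $\cP_{O_m}$ to $U_{m-1}$ is a shift of the constant sheaf on $O_m$. By Lemma \ref{lem:closed}, $J_m/J_{m-1}$ is polynomial heredity and $A/J_m=A(U_m,f)$.

The projective module occurring in $J_m/J_{m-1}$ is $\Delta(O_m)$ up to shift. The proof of Lemma \ref{lem:closed} shows that $Ae_l$ has a filtration in which $\Delta(O)$ occurs with multiplicity the rank of $o^*\cP_{O_l}$. This rank is $1$ for $O=O_l$ and is $0$ unless $O\subset\overline{O_l}$. Also $e_l\Delta(O)=\homb(\uk_O,o^!\cP_{O_l})$ vanishes unless $O\subset\overline{O_l}$. These are the remaining highest weight axioms.
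\end{proof}

\section{The reverse implication}

Unlike \cite[Theorem 5.2]{Mc1}, our converse makes no assumption on the degrees in which $A$ lives.

\begin{theorem}\label{thm:rev}
Suppose that $(\heartsuit)$ holds and that $A$ is polynomial quasihereditary for the closure order. Then $f$ is full and perfect.
\end{theorem}

\begin{proof}
Fullness is part of $(\heartsuit)$. Take a numbering for which the $J_m$ form a heredity chain, and suppose inductively that restriction identifies $A/J_{m-1}$ with $A(U_{m-1},f)$. Apply Lemma \ref{lem:closed} to $O_m\subset U_{m-1}$. It shows that the fibres over $O_m$ are equivariantly formal, that $A(U_{m-1},f)\to A(U_m,f)$ is onto, and that $A/J_m=A(U_m,f)$. Lemma \ref{lem:P2}(1) then gives (P2).
\end{proof}

\begin{theorem}\label{thm:even}
Let $f$ be perfect, but not necessarily full. The following are equivalent.
\begin{enumerate}
\item $f$ is even.
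\item $A$ is concentrated in even degrees.
\item $H^\bullet_G(Y)$ is concentrated in even degrees.
\end{enumerate}
\end{theorem}

\begin{proof}
If $f$ is even, then so is each $H_*^G(Z_O)$, and hence so is $A$. The diagonal and the first projection are proper, so they make $H_*^G(Y_U)$ a retract of $H^G_*(Z_U)$, compatibly with restriction. Thus (2) implies (3). It also follows from (P2) that $H^G_*(Y)\to H_*^G(Y_U)$ is onto for every $G$-stable open $U$.

Assume (3). Then every $H^G_*(Y_{U_{m-1}})$ is even and surjects onto $H^G_*(Y_{U_m})$. So $H^G_*(Y_{O_m})$ injects into $H^G_*(Y_{U_{m-1}})$ and is even. By (P1) it surjects, with an even shift, onto the homology of a fibre.
\end{proof}

\section{Purity implies perfection}

We use two standard results. First, varieties have projective resolutions of singularities which are isomorphisms over the smooth locus and commute with smooth morphisms; in particular group actions lift \cite[Ch.~3]{Ko}. For an $H$-variety $V$, let $V_0\to V$ be the disjoint union of such resolutions of $V$, of its singular locus, of the singular locus of that, and so on. By the localisation sequence, $\CH^H(V_0)\to\CH^H(V)$ is onto. So is $\CH(W\times V_0)\to\CH(W\times V)$, for any $W$.

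The second is the Bia{\l}ynicki-Birula decomposition \cite{BB,He}. Let a torus $T$ act on a smooth quasiprojective variety $V$, and let $\lambda$ be a cocharacter with $V^\lambda=V^T$. Suppose that the set $V^-$ of points $v$ for which $\lim_{t\to\infty}\lambda(t)v$ exists is closed. Then:
\begin{itemize}
\item[(BB)] $V^-$ is filtered by closed $T$-stable subsets, and the limit map makes the layers into affine space bundles $V_i\to C_i$ over the components of $V^T$.
\end{itemize}

For the next two results, $H$ is a connected linear algebraic group and $R=H^\bullet_H(\pt)$ is concentrated in even degrees.

\begin{lemma}\label{lem:motive}
The ring $R$ is spanned by cycle classes. For every smooth complete $H$-variety $F$ there are smooth projective varieties $C_j$ with trivial action, and classes $\beta_j\in\CH^H(F\times C_j)$ and $\gamma_j\in\CH^H(C_j\times F)$, such that
\[
[\Delta_F]=\sum_j\gamma_j\circ\beta_j\quad\text{in }\CH^H(F\times F).
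\]
\end{lemma}

\begin{proof}
Choose a maximal torus and a Borel subgroup $T\subset B\subset H$, and let $\rho\colon H/B\to\pt$. For any $H$-variety $V$ we have $\CH^H(V\times H/B)=\CH^B(V)=\CH^T(V)$, and $\rho^*$ is restriction from $H$ to $B$.

The Serre spectral sequence of $BB\to BH$ degenerates by parity. So $H^\bullet_B(\pt)=\CH^B(\pt)$ is free over $R$ on lifts of a basis of $H^\bullet(H/B)$. A lift $c$ of the class of a point has $\rho_*c=1$. The formula $r=\rho_*(c\,\rho^*r)$ proves the first claim.

By the K\"unneth formula, the diagonal of $H/B$ has equivariant class $\sum_w a_w\boxtimes b_w$ with $a_w,b_w\in\CH^B(\pt)$. The same identity holds in $\CH^H(H/B\times H/B)=\CH^B(H/B)$, because the Bruhat decomposition shows that the cycle map is injective there. Therefore
\begin{equation}\label{eq:LH}
\xi=\sum_w a_w\,\rho^*\rho_*(b_w\xi)\qquad\text{for all }\xi\in\CH^B(V).
\end{equation}

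By the equivariant Chow lemma \cite{Su} and resolution, there is an equivariant birational morphism $F'\to F$ with $F'$ smooth and projective. Its graph and the transpose compose to $[\Delta_F]$, so we may assume that $F$ is projective. Apply (BB), and let $\Gamma_i\in\CH^T(C_i\times F)$ be the class of the closure of the graph of $V_i\to C_i$.

For $\beta\in\CH^T(F\times C_i)$, the class $\Gamma_i\circ\beta$ comes from a class on $F\times\overline{V_i}$ whose restriction to $F\times V_i$ is the flat pullback of $\beta$. Flat pullback along an affine space bundle is onto \cite[Proposition 1.9]{F}. Descending through the filtration with the localisation sequence, we obtain
\[
\rho^*[\Delta_F]=\sum_i\Gamma_i\circ\beta_i'\qquad\text{with }\beta'_i\in\CH^T(F\times C_i).
\]
Give $C_i$ the trivial action of $H$. Then \eqref{eq:LH} and the projection formula give
\[
[\Delta_F]=\rho_*(c\,\rho^*[\Delta_F])=\sum_{i,w}\rho_*(b_w\Gamma_i)\circ\rho_*(c\,a_w\beta'_i).\qedhere
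\]
\end{proof}

\begin{definition}
A complete variety $V$ is \emph{pure} if there is a morphism $W\to V$, with $W$ smooth and projective, which is onto on $H_*(-;k)$.
\end{definition}

For $k=\mathbb{Q}$ this is purity of the Hodge structure on $H^\bullet(V)$. No equivariance is required. Products of pure varieties are pure.

Let $C$ be smooth and projective with trivial action. For $\gamma\in\CH^H(C\times V)$ and $w\in H^\bullet(C)$, let $\gamma(w)\in H_*^H(V)$ be the pushforward of $w\cap\gamma$.

\begin{proposition}\label{prop:span}
A pure complete $H$-variety $V$ is equivariantly formal, and $H_*^H(V)$ is spanned by classes of the form $\gamma(w)$.
\end{proposition}

\begin{proof}
Let $W\to V$ be as in the definition. Its graph lifts to $\CH(W\times V_0)$, so $H_*(W)\to H_*(V)$ factors through $H_*(V_0)$. Hence $H_*(V_0)\to H_*(V)$ is onto. By Lemma \ref{lem:motive}, $H_*(V_0)$ is spanned by the images of classes $\gamma_j(w)$.

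Pushing forward to $V$, we see that the span $N\subset H^H_*(V)$ of all the $\gamma(w)$ maps onto $H_*(V)$. So $V$ is equivariantly formal and $N$ generates $H_*^H(V)$ over $R$. Since $R$ is spanned by cycle classes, $N$ is already an $R$-submodule.
\end{proof}

\begin{theorem}\label{thm:pure}
Let $x\in O$ and suppose that $Y_x$ is pure. Then $Y_x$ is equivariantly formal and $H_*^G(Z_{\overline O})\to H^G_*(Z_O)$ is onto. In particular, a morphism with pure fibres is perfect.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:span} to $Y_x$ and to $Y_x\times Y_x$. The second application shows that $H^G_*(Z_O)$ is spanned by classes $\gamma(w)$ with $\gamma\in\CH^G(C\times Z_O)$. Chow classes extend from open subsets, so $\gamma$ extends to $C\times Z_{\overline O}$. Hence $\gamma(w)$ extends to $Z_{\overline O}$. The last statement follows from Lemma \ref{lem:P2}(2).
\end{proof}

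We now show that it is enough to test one morphism. For each orbit, choose an equivariant resolution $\pi_O\colon\widetilde O\to\overline O$, and let $\pi$ be their disjoint union. Exactly one indecomposable summand $\cE_O$ of $\pi_{O*}\uk$ is nonzero on $O$. It is the equivariant geometric extension of \cite{Mc2,HW}. In particular $\pi$ is full.

\begin{theorem}\label{thm:summand}
For every morphism $f$, the complex $f_*\uk_Y$ is a summand of a finite direct sum of shifts of $\pi_*\uk$.
\end{theorem}

\begin{proof}
We induct on the number of orbits in $f(Y)$. Let $O$ be an orbit open in $f(Y)$, and let $x\in O$ and $H=G_x$. Then $Y_O=G\times_HF$ is open in $Y$, so the fibre $F$ is smooth. Take $C_j,\beta_j,\gamma_j$ from Lemma \ref{lem:motive} and put $Y_j=\widetilde O\times C_j$.

The part of $Y_j\times_XY$ over $O$ is open and equals $G\times_H(C_j\times F)$. So $\gamma_j$ and $\beta_j$ extend to classes $\tilde\gamma_j\in\CH^G(Y_j\times_XY)$ and $\tilde\beta_j\in\CH^G(Y\times_XY_j)$. The class
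\[
\zeta=[\Delta_Y]-\sum_j\tilde\gamma_j\circ\tilde\beta_j\in\CH^G(Z)
\]
vanishes on $Z_O$. It is therefore the pushforward of a class $\xi$ on the smooth variety $W=(Z\setminus Z_O)_0$.

Let $g\colon W\to X$ be the projection. The endomorphism of $\cL$ defined by $\zeta$ is the composite of a pullback $\cL\to g_*\uk_W$, multiplication by $\xi$, and a pushforward. The image of $g$ lies in $f(Y)\setminus O$, so the inductive hypothesis applies to $g_*\uk_W$. Each $\tilde\gamma_j\circ\tilde\beta_j$ factors through shifts of $\pi_{O*}\uk\otimes H^\bullet(C_j)$. Taking components of degree zero, the identity of $\cL$ factors through a finite sum of shifts of $\pi_*\uk$.
\end{proof}

\begin{corollary}\label{cor:indep}
Suppose that $\pi$ is perfect for some choice of resolutions. Then every morphism $f$ is perfect, and $f_*\uk_Y$ is a direct sum of shifts of the $\cE_O$. The algebras $A(X,f)$ with $f$ full are all polynomial quasihereditary and graded Morita equivalent to one another. If $\pi$ is even, then every $f_*\uk_Y$ is a parity complex.
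\end{corollary}

\begin{proof}
Condition (P1) says that $o^!\cL$ is split for every $O$. This and (P2) pass to shifts, sums and summands. Now use Theorem \ref{thm:summand}, Proposition \ref{prop:heart} and Theorem \ref{thm:fwd}.
\end{proof}

A \emph{cone} is an affine variety with a $\Gm$-action contracting it to a point, its vertex. We say that $V$ has \emph{conical singularities} if for each $v\in V$ there are a cone $S$, a pointed variety $(V',v')$, and smooth morphisms $V'\to V$ and $V'\to S$ sending $v'$ to $v$ and to the vertex. The action on $S$ need not be related to $G$.

\begin{theorem}\label{thm:conical}
Suppose that every orbit closure in $X$ has conical singularities. Then every morphism $f$ is perfect. Thus $A(X,f)$ is polynomial quasihereditary for the closure order whenever $f$ is full. For arbitrary $f$, evenness of $f$, of $A(X,f)$ and of $H_G^\bullet(Y)$ are equivalent.
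\end{theorem}

\begin{proof}
Let the $\pi_O$ be the functorial resolutions. By Theorems \ref{thm:even} and \ref{thm:pure} and Corollary \ref{cor:indep}, it is enough to show that their fibres are pure. By functoriality, such a fibre $F$ is isomorphic to the fibre over the vertex of an equivariant resolution $\widetilde S$ of a cone.

The vertex is the only point of the cone with a limit as $t\to\infty$, so $F=\widetilde S^-$ and (BB) applies. Let $W_i$ be a resolution of the closure in $C_i\times F$ of the graph of $V_i\to C_i$. It contains $V_i$ as an open subset. The map $H_*(W_i)\to H_*(V_i)$ is onto, since every class on $V_i$ is pulled back from $C_i$. By induction along the filtration, $\bigsqcup W_i\to F$ is onto on homology.
\end{proof}

\section{Application to quiver Hecke algebras}

Let $E_\nu$ be the space of representations of a Dynkin quiver with dimension vector $\nu$, acted on by $G_\nu=\prod GL_{\nu_i}$. It satisfies $(\spadesuit)$ over every field \cite[Theorem 6.10]{Mc1}.

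\begin{theorem}\label{thm:quiver}
Every morphism $f\colon Y\to E_\nu$ is perfect, and $f_*\uk_Y$ is a parity complex. If $H^\bullet_{G_\nu}(Y)$ is even, then $f$ is even.
\end{theorem}

\begin{proof}
Order the indecomposable representations $M_1,\dots,M_N$ so that $\Ext^1(M_a,M_b)=0$ unless $a>b$ \cite{Ri}. Let $M=\bigoplus M_a^{\oplus n_a}\in E_\nu$, and let $t\in\Gm$ act on the $a$th summand by $t^{-a}$. The weights on the normal space $\Ext^1(M,M)$ are positive.

Choose a $\Gm$-stable complement $N$ to the tangent space of the orbit of $M$. For each orbit $O$ with $M\in\overline O$, the slice $S=(M+N)\cap\overline O$ is a cone, and $G_\nu\times S\to\overline O$ is smooth at $(1,M)$. So Theorem \ref{thm:conical} applies.

Reineke's resolutions of the orbit closures \cite{Re} are vector bundles over partial flag varieties. Their equivariant cohomology is even, so they are even morphisms. The parity statement follows from Corollary \ref{cor:indep}.
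\end{proof}

The variety $Y_\nu$ which defines the quiver Hecke algebra is a union of vector bundles over flag varieties. The morphism $Y_\nu\to E_\nu$ is full, by the argument with Reineke's resolutions in \cite[Theorem 6.10]{Mc1}. So we recover two known facts: this morphism is even \cite{Mc1,M}, and the quiver Hecke algebra is polynomial quasihereditary. The proof uses neither the representation theory of that algebra nor a paving of the fibres.

\section{Counterexamples}

\subsection{A projective sixfold}
Let $G=PGL_2\times PGL_2$ act on $Q=(\PP^1)^3\times(\PP^1)^3$, whose points we write as $(p,p')$. Let $D_a,D_b,D_c$ be the divisors $p_2=p_3$, $p_3=p_1$, $p_1=p_2$. Let $D_\alpha,D_\beta,D_\gamma$ be the corresponding divisors for $p'$. Write $a,\dots,\gamma$ for the canonical sections of the equivariant line bundles $\cO(D_a),\dots,\cO(D_\gamma)$.

A point of the projective variety $\overline X$ consists of a point $z\in Q$ and two lines:
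\begin{itemize}
\item a line containing $(ab,\gamma)$ in the fibre at $z$ of $\cO(D_a+D_b)\oplus\cO(D_\gamma)$;
\item a line containing $(c^5,\alpha\beta)$ in the fibre at $z$ of $\cO(5D_c)\oplus\cO(D_\alpha+D_\beta)$.
\end{itemize}
If $s$ and $y$ are the slopes of these lines, the equations are
\begin{equation}\label{eq:X}
\gamma=s\,ab,\qquad\alpha\beta=y\,c^5.
\end{equation}

\begin{lemma}\label{lem:orbits}
$G$ has finitely many orbits on $\overline X$, and the stabilisers are connected and solvable. Thus $(\spadesuit)$ holds for every $k$.
\end{lemma}

\begin{proof}
The group $PGL_2$ has five orbits on $(\PP^1)^3$. Each stabiliser is trivial, $\Gm$ or a Borel subgroup. In the last two cases a generating cocharacter has weight $1$ on $\cO(D)$ for each of the divisors $D$ through the point, and weight $0$ for the others.

The fibre of $\overline X$ over $z\in Q$ has a factor $\PP^1$ for each of the pairs $(ab,\gamma)$ and $(c^5,\alpha\beta)$ which vanishes at $z$. If either pair vanishes, then $G_z$ has rank two. If only the first vanishes, $G_z$ scales $s$ by the character $(-1,1)$ or $(-2,1)$. If only the second vanishes, it scales $y$ by $(-5,1)$ or $(-5,2)$. These characters are primitive.

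If both vanish, then $p_1=p_2=p_3$ and $p'_1=p'_2=p'_3$. The characters are then $(-2,1)$ and $(-5,2)$, which form a basis of $\Z^2$. In every case $G_z$ has finitely many orbits on the fibre, with connected stabilisers.
\end{proof}

Let $X\subset\overline X$ be the open set where $s\neq0,\infty$ and $y\neq\infty$. Every orbit meets the chart where all $p_i,p'_i$ are finite. On this chart we take
\[
a=p_2-p_3,\quad b=p_3-p_1,\quad c=a+b,
\]
and likewise for $\alpha,\beta,\gamma$. Translations of $p$ and $p'$ and dilations of $p'$ act freely on this chart of $X$, with cross-section $p_1=p'_1=0$, $s=1$. By \eqref{eq:X} the cross-section is the hypersurface
\[
S=\{\alpha(ab-\alpha)=(a+b)^5y\}\subset\C^4,
\]
on which $\beta=ab-\alpha$. So $G\times S\to X$ is smooth and surjective.

The torus $T=\Gm$ acting by $(p,p')\mapsto(tp,t^2p')$ preserves $S$. Its weights on $(a,b,\alpha,y)$ are $(1,1,2,-1)$. Let $\ell\subset S$ be the $y$-axis and put $C=G\ell$. This is the closed subset of $X$ lying over the closed orbit of $Q$.

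We have $C=G\times_{UT}\ell$, where the unipotent radical $U$ of a Borel subgroup acts trivially on $\ell$. So restriction $D^b_G(C)\to D^b_T(\ell)$ is fully faithful. There are two orbits in $C$: the orbit $O_0$ of the origin, and $O_1=G(\ell\setminus0)$, whose stabiliser is $U$.

\begin{lemma}\label{lem:res}
There is a morphism $f\colon Y\to X$, the disjoint union of an equivariant resolution of each orbit closure, with the following properties.
\begin{enumerate}
\item Each resolution is an isomorphism outside $C$.
\item All fibres have dimension at most one, and their one-dimensional components are rational.
\item Over a point of $O_1$, the fibre of the resolution of $X$ is a pair of projective lines meeting in two points. The other resolutions have finite fibres there.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalisation and blowing up $G$-stable ideals commute with passing to $S$, so we may compute there. By the proof of Lemma \ref{lem:orbits}, an orbit is determined by which of $a,b,c,\alpha,\beta,y$ vanish on it. The orbit closures meet $S$ in the following subvarieties:
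\begin{itemize}
\item $S$ itself;
\item the surfaces $\{a=0,\ \alpha^2=-b^5y\}$ and $\{b=0,\ \alpha^2=-a^5y\}$;
\item the surfaces $\{c=\alpha=0\}$, $\{c=\beta=0\}$, $\{y=\alpha=0\}$ and $\{y=\beta=0\}$;
\item the curves $\{y=\alpha=a=0\}$, $\{y=\alpha=b=0\}$, $\{y=\alpha=c=0\}$, $\{y=\beta=c=0\}$ and $\ell$, and the origin.
\end{itemize}
Those in the last two items are smooth, and the others are smooth outside $\ell$. The surface $\alpha^2=-b^5y$ has normalisation $(\alpha/b^2)^2=-by$, which is resolved by blowing up the origin. The same holds with $a$ and $b$ exchanged.

On $S$, blow up the ideal $I=(a^2,ab,b^2,\alpha)$. The equation of $S$ shows that the charts of $a^2$ and $b^2$ cover the blowup, and they are symmetric. On the second, put $a=a'b$ and $\alpha=\alpha'b^2$. The equation becomes
\[
\alpha'(a'-\alpha')=b\,(1+a')^5\,y .
\]
The exceptional divisor is the product of $\ell$ with a pair of projective lines, which meet in one point in each chart. The only singularity in this chart is the ordinary double point $a'=\alpha'=b=y=0$.

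Now blow up the component of the exceptional divisor given here by $b=\alpha'=0$. This component is Cartier away from the two double points, and the blowup replaces each of them by a $\PP^1$. The result is smooth. Both centres come from $G$-stable ideals on $X$.
\end{proof}

Let $i\colon\{0\}\to\ell$ and $j\colon\ell\setminus0\to\ell$ be the inclusions, and put $\Sigma=j_!\uk[1]\in D^b_T(\ell)$.

\begin{lemma}\label{lem:line}
Let $g\colon W\to\ell$ be the restriction to $\ell$ of one of these resolutions, and let $F$ be a fibre over $\ell\setminus0$. Then $M=g_*\omega_W$ is a direct sum of even shifts of $\uk_\ell$, $i_*\uk$ and $\Sigma$. The number of copies of $\Sigma$ is $\dim H_1(F)$.
\end{lemma}

\begin{proof}
The points of $S$ with a limit as $t\to\infty$ are exactly those of $\ell$. So (BB), applied to the smooth preimage of $S$, filters $W$ by affine space bundles over the $T$-fixed components. These components lie over the origin, so they are points or projective lines. Hence $H^\bullet_T(\ell,M)=H_*^T(W)$ is even and free over $H^\bullet_T(\pt)=k[u]$.

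Restriction to $\ell\setminus0$ maps $H^T_*(W)$ to $H_*(F)$, with an even shift, and $u$ acts by zero on the target. The image is $H_0(F)\oplus H_2(F)$, since these groups are spanned by cycles and cycles extend. Choose a homogeneous $k[u]$-basis of $H_*^T(W)$, part of which maps to a basis of this image while the rest maps to zero.

Elements of the first kind define maps $\uk_\ell[2n]\to M$. Elements of the second kind define such maps which factor through $i_*\uk[2n]$. Together they give a map $P\to M$, where $P$ is a sum of even shifts of $\uk_\ell$ and $i_*\uk$. It is an isomorphism on $H_T^\bullet(\ell,-)$, and $j^*P\to j^*M$ is the inclusion of the even part.

Let $K$ be the cone of $P\to M$. Since $H^\bullet_T(\ell,j_!\uk)=0$, we have $H_T^\bullet(i^*K)=H_T^\bullet(\ell,K)=0$. So $i^*K=0$, and $K=j_!j^*K$ is a sum of $\dim H_1(F)$ even shifts of $\Sigma$. The connecting map $K\to P[1]$ is adjoint to $j^*K\to j^*P[1]$, which is zero. Therefore $M\cong P\oplus K$.
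\end{proof}

\subsection{The three examples}
Put $X^\circ=X\setminus O_0$. For the third example, regard $y$ as a section of the line bundle $\mathcal N=\cO(D_\alpha+D_\beta-5D_c)$ on $X$, and put
\[
X'=\{(x,y_1,y_2)\mid x\in X,\ y_1\in\mathcal N_x,\ y_2\in\C,\ y_1y_2=y(x),\ (y_1,y_2)\neq(0,0)\}.
\]
The group $G\times\Gm$ acts on $X'$, where $t\in\Gm$ sends $(y_1,y_2)$ to $(ty_1,t^{-1}y_2)$. The open sets $y_1\neq0$ and $y_2\neq0$ are both $\Gm$-torsors over $X$. So $X'\to X$ is smooth, the orbits inside $\{y=0\}$ are doubled, and the other orbits and all stabilisers are unchanged. In particular $(\spadesuit)$ holds. Let $f'$ be the base change of $f$ to $X'$.

\begin{theorem}\label{thm:examples}
Let $k$ be any field. Each of $(X,f)$, $(X^\circ,f)$ and $(X',f')$ satisfies $(\spadesuit)$ and $(\heartsuit)$.
\begin{enumerate}
\item $A(X,f)$ is concentrated in even degrees, but $f$ is not even and $A(X,f)$ is not polynomial quasihereditary for the closure order. In fact no surjective morphism to $X$ or to $\overline X$ is perfect.
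\item $A(X^\circ,f)$ is polynomial quasihereditary for the closure order, but $\cL|_{X^\circ}$ is not a parity complex and the fibres over $O_1$ are not pure.
\item $A(X',f')$ has infinite global dimension. So it is not polynomial quasihereditary for any order.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Condition $(\heartsuit)$ on $X$.} For $O\not\subset C$, the resolution of $\overline O$ is an isomorphism outside $C$. So it contributes exactly one indecomposable summand which is not supported in $C$, and this summand restricts to $\uk_O$.

An indecomposable summand supported in $C$ is a summand of both the $!$-restriction and the $*$-restriction of $\cL$ to $C$. By Lemma \ref{lem:line} and its dual, the first is a sum of shifts of $\uk_\ell,i_*\uk,j_!\uk$, and the second is a sum of shifts of $\uk_\ell,i_*\uk,j_*\uk$. Since $j_!\uk$ is not a shift of $j_*\uk$, the summand is a shift of $\uk_C$ or $\uk_{O_0}$. Both occur, so $(\heartsuit)$ holds.

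This argument also shows that the single copy of $\Sigma$ lies in the $!$-restriction of the summand $\cP$ with support $X$.

\smallskip
\emph{Proof of (1).} The fibres over $O_1$ have $H_1\neq0$, so $f$ is not even. Outside $C$ the fibres are finite, so $H^G_*(Z_O)$ is even for $O\not\subset C$. It remains to show that $H_*^G(Z_C)$ is even.

Up to an even shift this group is $\homb_{D^b_T(\ell)}(\DD M,M)$, where $M$ is now the sum of the objects of Lemma \ref{lem:line} over all the resolutions. The space $\homb(\DD K,K')$ is symmetric in $K$ and $K'$, and it is even when $K,K'\in\{\uk_\ell,i_*\uk\}$. So we may take $K'=\Sigma$. We have $\DD\uk_\ell=\uk_\ell[2]$ and $\homb(\uk_\ell,\Sigma)=0$. The triangles
\[
\uk_\ell\to i_*\uk\to\Sigma\xrightarrow{+1},\qquad\DD\Sigma\to i_*\uk\to\uk_\ell[2]\xrightarrow{+1}
\]
then give
\[
\homb(\DD\Sigma,\Sigma)\cong\homb(i_*\uk,\Sigma)\cong k[u]/(u),
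\]
concentrated in degree zero. Hence $A(X,f)$ is even.

The module $k[u]/(u)$ is not free, so the $!$-restriction of $\cP$ to $O_0$ is not split. Thus $f$ fails (P1), and Theorem \ref{thm:rev} shows that $A(X,f)$ is not polynomial quasihereditary for the closure order.

Now let $g\colon Y'\to X$ be any surjective morphism. The open orbit is free, so over it $Y'$ is a product $G\times F'$. A point of $F'$ and the fundamental class of $F'$ give correspondences $\pt\to F'\to\pt$ whose composite is the identity. Extend them to correspondences between $Y'$ and the resolution of $X$. We obtain an endomorphism of $\cP$ which factors through $g_*\uk$ and is the identity on the open orbit. It is invertible, so $\cP$ is a summand of $g_*\uk$ and $g$ fails (P1). For $\overline X$, restrict to $X$.

\smallskip
\emph{Proof of (2).} The orbit $O_1$ is closed in $X^\circ$ and has unipotent stabiliser. So (P1) and condition (2) of Lemma \ref{lem:P2} are trivial for $O_1$. They hold for the other orbits by Theorem \ref{thm:pure}. Thus $f$ is perfect over $X^\circ$. It is also full, so Theorem \ref{thm:fwd} applies.

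Consider the direct image from the resolution of $X^\circ$. Along the codimension two orbit $O_1$, its $*$-restriction lies in degrees $0,1,2$ and its $!$-restriction lies in degrees $2,3,4$. A summand supported on $O_1$ therefore lies in degree $2$. So the indecomposable summand with dense support has stalks in both degrees $0$ and $1$, and it is not parity.

Finally, a connected smooth projective variety mapping to a fibre over $O_1$ lands in a single $\PP^1$ or a point. So it does not reach $H_1$ of the fibre, and the fibre is not pure.

\smallskip
\emph{Proof of (3).} Let $\iota\colon C'\to X'$ be the preimage of $C$. The preimage of $\ell$ is $\C^2\setminus0$, with $T\times\Gm$ acting as the full diagonal torus. So the equivariant derived category of $C'$ embeds fully faithfully in $D^b_{\Gm}(\PP^1)$. Pulling back sends $\uk_\ell$ to $\uk_{\PP^1}$ and $i_*\uk$ to $\uk_0\oplus\uk_\infty$. It sends $\Sigma$ to the extension by zero of $\uk[1]$ from $\Gm$, which we again call $\Sigma$. The morphism $f'$ is a disjoint union of resolutions of the orbit closures, and $(\heartsuit)$ follows exactly as for $X$.

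Normalise the summands $\cP_O$ to be self-dual, and consider the Cartan matrix
\[
\mathsf C=\bigl(\dim_q\homb(\cP_O,\cP_{O'})\bigr)_{O,O'}.
\]
Each $\cP_O$ has an endomorphism ring with residue field $k$. If the global dimension were finite, resolving the simple modules would give an inverse of $\mathsf C$ over $\Z[q^{\pm1}]$. It is therefore enough to show that $\det\mathsf C$ vanishes at a point of $\C^\times$.

Put $h(K,K')=\dim_q\homb(\DD K,K')$. This is a symmetric bilinear form on the free $\Z[q^{\pm1}]$-module with basis $\uk_{\PP^1},\uk_0,\uk_\infty,\Sigma$. Let $m_O$ be the class of $\iota^!\cP_O$ in this module. For the three orbits in $C'$, the $m_O$ are monomial multiples of the first three basis vectors. The vector $\Sigma$ occurs only in the class $m_{O_*}$ of the open orbit $O_*$, where its coefficient is a monomial.

The fibres outside $C'$ are finite. By Theorem \ref{thm:pure}, the long exact sequences obtained by adding the remaining orbits to $C'$ one at a time break up. So for some fixed integer $e$,
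\begin{equation}\label{eq:cartan}
\mathsf C_{OO'}=q^e\,h(m_O,m_{O'})+\sum_{O''\not\subset C'}\Lambda_{OO''}\Lambda_{O'O''}\dim_qR_{O''}.
\end{equation}
Here $\Lambda_{OO''}\in\Z[q^{\pm1}]$ is the graded multiplicity of $\uk_{O''}[\dim O'']$ in the $!$-restriction of $\cP_O$ to $O''$. It equals $1$ for $O''=O$ and vanishes unless $O''\subset\overline O$.

Consider the triangle $\uk_{\PP^1}\to\uk_0\oplus\uk_\infty\to\Sigma\xrightarrow{+1}$. Its first map is injective on $\homb(K,-)$ for $K=\uk_{\PP^1},\uk_0,\uk_\infty$. Hence the element
\[
\Sigma'=\Sigma+\uk_{\PP^1}-\uk_0-\uk_\infty
\]
is orthogonal to these three objects. Moreover, for each of them $\homb(K,\Sigma)$ is $k$ in degree zero. So $h(\uk_0,\Sigma)=h(\uk_\infty,\Sigma)=1$ and $h(\uk_{\PP^1},\Sigma)=q^2$. The dual triangle $\DD\Sigma\to\uk_0\oplus\uk_\infty\to\uk_{\PP^1}[2]\xrightarrow{+1}$ gives $h(\Sigma,\Sigma)=2+q$. Therefore
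\[
h(\Sigma',\Sigma')=h(\Sigma',\Sigma)=q+q^2.
\]

The sum in \eqref{eq:cartan} vanishes on the rows and columns of the three orbits in $C'$. Use these rows and columns to replace $m_{O_*}$ by a monomial multiple of $\Sigma'$, and $m_O$ by $0$ for every other orbit outside $C'$. This does not change the determinant, and the matrix becomes block diagonal.

One block has size three. The other is $\Lambda\,\mathsf D\,\Lambda^{t}$, where $\Lambda$ is unitriangular and $\mathsf D$ is diagonal. The entries of $\mathsf D$ are the $\dim_qR_O$, except that the entry $\dim_qR_{O_*}=1$ is replaced by $1+q^d(1+q)$ for some integer $d$. All the stabilisers are solvable, so
\[
\det\mathsf C=\bigl(1+q^d(1+q)\bigr)\,\phi(q),
\]
where $\phi$ is a rational function with no poles in $\C^\times\setminus\{\pm1\}$.

The first factor takes the value $3$ at $q=1$ and the value $1$ at $q=-1$. So it is not a monomial, and it has a root in $\C^\times\setminus\{\pm1\}$. The determinant vanishes at this root.
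\end{proof}

\end{document}
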